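\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dg}{^\circ}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Tilings of the Sphere by Regular Polygons and Bigons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the tilings of the sphere by regular polygons that include a bigon, with no edge-to-edge assumption. Combined with the known classification for polygons of three or more sides, this determines all tilings of the sphere by regular $n$-gons with $n\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

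The oldest tilings of the sphere by regular polygons are the radial projections of the Platonic and Archimedean solids. Further edge-to-edge examples come from the prisms, the antiprisms, and 25 of the solids listed by Johnson \cite{Johnson} and Zalgaller \cite{Zalgaller}. Luk, Nedela and Purcell \cite{LNP} recently gave a direct proof of the edge-to-edge classification. Their list allows bigons, the regular polygons with two sides. These cause no difficulty in an edge-to-edge tiling, because if one tile is a bigon then all are.

Adams, Edgar, Hollander and Jacoby \cite{AEHJ} classified the non-edge-to-edge tilings by regular $n$-gons with $n\ge3$. They found six classes, which they named the kaleidoscope, 2-hemisphere, lunar, sporadic and composed tilings and the magic triangle tiling. They left open the case in which bigons are allowed. Bigons change the problem, because their angles can be arbitrarily small, and the restrictions on the tiles at a vertex that drive the proof in \cite{AEHJ} no longer hold.

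In this paper we remove the hypothesis $n\ge 3$. All tilings are finite, and angles and lengths are measured in degrees. A {\bf lune} is a region bounded by two great semicircles with common endpoints. These endpoints are its {\bf apices}, and the pair of them is its {\bf axis}. A {\bf bigon} is a tile that is a lune, and a hemispherical tile counts as a bigon. A {\bf convex polygon} is always understood to lie in an open hemisphere. We now describe the tilings that occur.

\medskip

Five tiled lunes were singled out in \cite{AEHJ}. Type I consists of two triangles of the octahedral tiling. Types II and III are the lunes bounded by edges of the cuboctahedral tiling, with angles $\gamma$ and $\delta$. Types IV and V are the lunes bounded by edges of the icosidodecahedral tiling, with angles $\alpha$ and $\beta$. Here
\begin{align*}
\alpha&=\cos^{-1}(1/\sqrt5)\approx63.43\dg, & \beta&=180\dg-\alpha\approx116.57\dg,\\
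\gamma&=\cos^{-1}(1/3)\approx70.53\dg, & \delta&=180\dg-\gamma\approx109.47\dg.
\end{align*}
In the icosidodecahedral tiling, a triangle, its three adjacent pentagons and the three triangles between them form a {\bf magic patch}. Its union is a regular triangle of side $108\dg$, the {\bf magic triangle} of \cite{AEHJ}. A Type V lune has a magic patch at each apex, and replacing one of them by a single tile gives a lune of Type V$^*$. We call these six tiled lunes {\bf standard}. A {\bf fan} is a tiling of a lune, or of the sphere, by bigons and standard lunes that all have the same axis.

Next we list some edge-to-edge tilings of convex polygons. We write $\ell$ for the common side-length, and call a triangle glued along a boundary side an {\bf ear}.
\begin{enumerate}
\item[(K1)] A single tile.
\item[(K2)] A triangle with one ear ($\ell<90\dg$). A square with one ear ($\ell\le60\dg$), or with two opposite ears ($\ell<60\dg$). A pentagon with one ear, or with two ears on nonadjacent sides ($\ell\le36\dg$).
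\item[(K3)] The tiles around one vertex of the icosahedral, snub cube, snub dodecahedral or icosidodecahedral tiling. In the last two cases one ear may be added, on the side of a pentagon opposite that vertex. The four tiles around a vertex of the icosidodecahedral tiling form a quadrilateral with angles $\beta$ and sides $108\dg,36\dg,108\dg,36\dg$, which we call the {\bf rectangle}.
\item[(K4)] The two cupolas: a square of the rhombicuboctahedral tiling whose neighbors along sides are all squares, or a pentagon of the rhombicosidodecahedral tiling, together with all the tiles that touch it.
\item[(K5)] Two patches with the side-length of the rhombicosidodecahedral tiling. The first has 9 tiles: a square, with squares and pentagons attached alternately to its sides and a triangle at each corner. The second has 16 tiles: a triangle with a square on each side and a pentagon at each corner, a second square on the far side of each square, and a triangle in each of the six notches.
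\item[(K6)] The {\bf rhombus}: two pentagons with $\ell=36\dg$ sharing a side, with two triangles at each end of that side.
\item[(K7)] The magic patch.
\end{enumerate}
Apart from single tiles, these are five one-parameter families and twelve rigid patches. They exist because the angles add to $360\dg$ at each interior vertex and to at most $180\dg$ at each boundary vertex.

\medskip

Our first class consists of the {\bf pinwheel tilings}. Take a convex polygon $K$ from this list, and prolong each side in the direction of a chosen orientation. The exterior angles of $K$ determine lunes, the {\bf blades} of $K$, which fill the complement of $K\cup(-K)$. This decomposition is familiar from proofs of Girard's area formula, and the lunar tilings of \cite{AEHJ} are instances of it. Tile each of $K$ and $-K$ by a patch from the list, and tile each blade by any fan. We include two degenerate cases. When $K$ is an arc, the tiling consists of two hemispheres, each a fan with its own axis. When $K$ is a point, the whole sphere is a fan.

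The second class consists of the {\bf exceptional tilings}. Start from a pinwheel tiling in which $K$ is the rectangle, one blade running along a long side of $K$ is of Type IV, and the other three blades contain only bigons. The three tiles of the Type IV blade that border $K$ complete $K$ to a magic patch. Replace this patch by a single magic triangle. If each of the other three blades is a single bigon, the result has eleven tiles. Up to isometry, the only freedom is in how these three blades are cut into bigons.

\begin{theorem}\label{main}
Suppose that in a tiling of the sphere by regular polygons, some tile or some union of tiles is a lune. Then the tiling is either a pinwheel tiling or an exceptional tiling. No exceptional tiling is a pinwheel tiling.
\end{theorem}

The proof of Theorem \ref{main} does not depend on the classification in \cite{AEHJ}. Combining the two gives the full list, in which four of the six classes of \cite{AEHJ} become special pinwheel tilings. The remaining two are the kaleidoscope tilings, which form five one-parameter families with the rotational symmetry of a Platonic solid, and the magic triangle tiling, which consists of a magic patch and one complementary tile.

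\begin{theorem}\label{full}
Every non-edge-to-edge tiling of the sphere by regular $n$-gons with $n\ge2$ is one of the following:
\begin{enumerate}
\item A pinwheel tiling
\item An exceptional tiling
\item A kaleidoscope tiling
\item The magic triangle tiling.
\end{enumerate}
\end{theorem}

Along the way we find all tilings of convex regions by regular polygons. Those of a lune or hemisphere are fans (Theorem \ref{lunes}), and those of a convex polygon are (K1)--(K7) (Theorem \ref{convex}). The latter extends \cite[Theorem A.1]{AEHJ}, which treats regular polygons. We take from \cite{AEHJ} the idea of a well and the use of supplementary tiles of equal side-length. In place of their analysis of a smallest tile, we study the tiles along the side of a bigon and use a counting argument to control the positions of the other bigons.

Section 2 sets up the tools. Section 3 finds configurations that force a standard lune. Section 4 treats tilings in which a whole side of a bigon is bordered by tiles that are not bigons, and Section 5 treats the remaining tilings. Section 6 assembles the proofs of the two theorems. The appendix, which relies only on Section 2, classifies the tilings of convex polygons.

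\section{Background Tools and Definitions}

A tile is {\bf proper} if it has at least three sides and its angle is less than $180\dg$. We write $|X|$ and $\angle X$ for the side-length and the angle of $X$. Proper tiles have angle greater than $60\dg$. The angle exceeds $90\dg$ for squares, $108\dg$ for pentagons, and $120\dg$ for all tiles with more sides. The side-length $s_n(\theta)$ of a proper $n$-gon of angle $\theta$ satisfies
\[
\cos s_n(\theta)=\frac{4\cos^2(180\dg/n)}{1-\cos\theta}-1 .
\]
So it increases with $\theta$, decreases with $n$, and is less than $120\dg$.

For $60\dg<\theta\le90\dg$, put $a=s_3(\theta)$, and put $b_n=s_n(180\dg-\theta)$ when this tile exists. With $c=\cos\theta$ and $\varphi=(1+\sqrt5)/2$,
\[
\cos a=\frac{c}{1-c},\quad \cos b_3=\frac{-c}{1+c},\quad \cos b_4=\frac{1-c}{1+c},\quad \cos b_5=\frac{\varphi-c}{1+c}.
\]
Thus $a=b_n$ only when $(\theta,n)$ is $(90\dg,3)$, $(\gamma,4)$ or $(\alpha,5)$. We name the tiles that arise from the last two cases. A letter stands for any tile of the given shape, and subscripts distinguish copies.
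\[
\begin{array}{c|c|c|c||c|c|c|c}
 & n & \text{angle} & \text{side} & & n & \text{angle} & \text{side}\\ \hline
T & 3 & \alpha & 36\dg & T' & 3 & \gamma & 60\dg\\
P & 5 & \beta & 36\dg & P' & 5 & \delta & \approx15.52\dg\\
Q & 4 & \beta & \approx 67.54\dg & Q' & 4 & \delta & 60\dg\\
M & 3 & \beta & 108\dg & M' & 3 & \delta & \approx 104.48\dg
\end{array}
\]

\begin{lemma}\label{ineq}
With this notation:
\begin{enumerate}
\item $a+b_3\le180\dg$, with equality only for $\theta=90\dg$.
\item $a+2b_4\le180\dg$, with equality only for $\theta=\gamma$.
\item $2a+b_3-180\dg$ has the sign of $\theta-\alpha$.
\item $a+b_4\ne b_3$ for $\gamma<\theta<90\dg$.
\item $a+b_5>b_4$ for $\theta\ge\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first four statements follow, in order, from
\begin{gather*}
\cos a+\cos b_3=\frac{2c^2}{1-c^2},\qquad
\cos^2b_4-\sin^2\frac a2=\frac{(1-3c)^2}{2(1-c)(1+c)^2},\\
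\cos^2a-\sin^2\frac{b_3}2=\frac{5c^2-1}{2(1+c)(1-c)^2},\\
(1-c^2)\bigl(\cos(b_3-a)-\cos b_4\bigr)=\sqrt{1-4c^2}-1+2c-2c^2\ge 2c(1-3c).
\end{gather*}
The last statement is clear for $\theta>\gamma$, where $a>b_4$. For $1/3\le c\le1/\sqrt5$ it says that $\cos(b_4-a)>\cos b_5$, or
\[
2\sqrt{c(1-2c)}>(\varphi-2c)(1-c).
\]
The left side is concave and the right side is convex. The inequality holds at both endpoints, where it reads $0.666\ldots>0.634\ldots$ and $0.434\ldots>0.4$.
\end{proof}

From here to the end of Section 5, unless we say otherwise, every tile is either proper or a bigon of angle less than $180\dg$.

\begin{definition}
The {\bf skeleton} is the union of the boundaries of the tiles. A side {\bf passes through} its interior points. It {\bf continues} beyond an endpoint if an initial part of its prolongation lies in the skeleton. A {\bf gap} at a point is an angle of less than $180\dg$ between two arcs of the skeleton, its {\bf walls}.
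\end{definition}

A gap is filled by corners of tiles. If its angle is at most $120\dg$, at most one of these tiles is proper. No side can pass through a point at which it would cross an arc of the skeleton.

\begin{definition}
A {\bf row} is a sequence of proper tiles on one side of a great circle, each with a side on the circle, called its {\bf base}, such that the bases are consecutive and consecutive tiles have supplementary angles. Its {\bf length} is the sum of the lengths of the bases.
\end{definition}

The angles in a row alternate between some $\theta\le90\dg$ and $180\dg-\theta$, and the tiles of angle $\theta$ are congruent triangles. We write rows as words. A Type II lune is a row $T'Q'T'$. Types III and IV are the rows $Q'T'Q'$ and $TPTPT$, each with one more triangle in the gap above the middle tile. A row $TPT$ forms a triangle with sides $108\dg,72\dg,72\dg$ and angles $\beta,\alpha,\alpha$, which we call $D$. Type V$^*$ is a tile $M$ with such a row along one side.

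The next lemma is what replaces the lower bound on angles when bigons are present.

\begin{lemma}\label{sep}
Two lunes of angle at most $180\dg$ with disjoint interiors and different axes are separated by the great circle through the two axes. Hence bigons that have an apex on a great circle $C$ and lie on the same side of $C$ have the same axis, and $C$ contains at most two axes of bigons.
\end{lemma}

\begin{proof}
The cones over the lunes are convex, so a plane through the origin separates them. Each cone contains the line through its apices, and a half-space can contain this line only in its boundary.
\end{proof}

Let $K$ be a convex polygon with corners $v_1,\dots,v_n$. Let $h_i$ be a nonzero linear function that vanishes on $v_iv_{i+1}$ and is nonnegative on $K$. The blade at $v_i$ is $W_i=\{h_{i-1}\ge0\ge h_i\}$. At a generic point outside $K\cup(-K)$, the cyclic sequence of the $h_i$ changes sign exactly twice. So $K$, $-K$ and the blades tile the sphere.

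\begin{lemma}\label{chain}
If all the blades of $K$ but one are unions of bigons, then every apex of a bigon lies in $K\cup(-K)$.
\end{lemma}

\begin{proof}
Let $W_2,\dots,W_n$ be unions of bigons, and let $x\notin K\cup(-K)$. Choose $1\le i<j\le n$ with $h_i(x)h_j(x)<0$ and $j-i$ minimal. The functions with indices between $i$ and $j$ vanish at $x$. Two consecutive functions vanish together only at a corner of $K$ or $-K$, so $j\le i+2$. If $j=i+1$, then $x$ or $-x$ is interior to $W_j$. If $j=i+2$, then $x$ lies on the great circle through the two axes $\pm v_{i+1}$ and $\pm v_{i+2}$. In neither case can $x$ be an apex.
\end{proof}

\begin{definition}
A side $xy$ of a proper tile is a {\bf well} if the two adjacent sides of the tile continue beyond $x$ and $y$.
\end{definition}

\begin{lemma}\label{well}
Suppose that a side of $X$ is a well.
\begin{enumerate}
\item If $\angle X<90\dg$, then $X$ is $T$ or $T'$, and the side is shared with a tile $P$ or $Q'$ respectively.
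\item If $\angle X>90\dg$, then $|X|\ge s_3(180\dg-\angle X)$.
\item $X$ is not $Q$. If $X$ is $M$, the side is covered by a row $TPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\angle X\neq 90\dg$ and $\theta'=180\dg-\theta<120\dg$. The tiles along the well $xy$ cannot pass through $x$ or $y$, so they are proper and cover it exactly. The gaps at $x$ and $y$ have angle $\theta'$. By Lemma \ref{sep}, at most one point of the closed side $xy$ is the apex of a bigon on the far side of it from $X$.

Suppose that $x$ is such a point. The tiles then form a row whose tile at $y$ has angle $\theta'$ and whose tile at $x$ has a smaller angle, necessarily $\theta$. The latter tile is congruent to $X$ and leaves no room for the former, a contradiction. Suppose that an interior point is such a point. The two tiles along $xy$ at that point have angle sum less than $180\dg$, so both are acute triangles of angle $\min(\theta,\theta')$. They are smaller than $X$, so this angle is $\theta'$.

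Thus the well is covered by one row or, if $\theta'<90\dg$, possibly by two, and each row begins and ends with angle $\theta'$. This gives (2). If $\theta<90\dg$, a second tile in the row would be congruent to $X$, which gives (1). If $\theta=\beta$, each row is $T$, or is $TPT$, or is longer than $108\dg$. This gives (3).
\end{proof}

\begin{lemma}\label{gap}
A gap of angle $\alpha$ whose walls have length at least $36\dg$ is filled either by one tile $T$ or entirely by bigons.
\end{lemma}

\begin{proof}
Otherwise it contains bigons and one triangle smaller than $T$. The two sides of this triangle at the gap lie along walls or bigons, so both continue. Its third side is then a well, contrary to Lemma \ref{well}(1).
\end{proof}

\begin{lemma}\label{rows}
Let $A$ be an acute triangle.
\begin{enumerate}
\item In a row $AXA$ we have $|X|\ge|A|$.
\item In a row $XAY$ with $|X|>|A|$ we have $|Y|=|A|$, so $A$ is $T$ or $T'$.
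\end{enumerate}
\end{lemma}

\begin{proof}
In (2), the side of $A$ that faces $Y$ is a well, and Lemma \ref{well}(1) applies.

In (1), suppose that $|X|<|A|$. Then $X$ is a square or pentagon, no side of $X$ is a well by Lemma \ref{well}(2), and both sides adjacent to its base continue along the triangles. So $X$ is a pentagon. Let $q,z,q'$ be its corners off the base, in order. The gaps of angle $\angle A$ at $q$ and $q'$ lie on the same side of the great circle $qq'$. By Lemma \ref{sep} one of them, say the one at $q'$, contains no bigon. It is filled by a copy of $A$, whose side passes through $z$. Then $qz$ is a well, a contradiction.
\end{proof}

\section{Configurations that force a standard lune}\label{forcing}

Throughout this section we assume that the tiling contains no standard lune. In particular, by Lemma \ref{well}(3), no side of a tile $Q$ or $M$ is a well. We first find where the exceptional tilings come from.

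\begin{lemma}\label{magic}
Suppose that a side of a tile $M$ continues for more than $36\dg$ beyond a corner. Then either the three blades of $M$, for one of its orientations, are unions of bigons, or the tiling is exceptional.
\end{lemma}

\begin{proof}
Let $M=v_1v_2v_3$, with $v_3v_1$ continuing beyond $v_1$. Apply Lemma \ref{gap} to the gap at $v_1$. If it is filled by $T$, the third side of this triangle is a well, so it is shared with a tile $P$. The gap beyond $P$ along $v_1v_2$ has angle $\alpha$. It is filled by bigons, because another $T$ would complete a lune of Type V$^*$.

In either case, bigons form a lune $L_1$ of angle $\alpha$ with a side along $v_1v_2$. Its apex $p_1$ lies at distance $0$ or $72\dg$ from $v_1$, and we call this distance its offset. Now $v_1v_2$ continues for at least $72\dg$ beyond $v_2$. Repeating the argument gives lunes $L_2$ and $L_3$, with apices $p_2$ and $p_3$, along the other two sides. If all offsets are $0$, these lunes are the blades of $M$.

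Suppose that two offsets are $72\dg$, say those of $L_1$ and $L_2$. Then $|v_2p_1|=36\dg$ and $|v_2p_2|=72\dg$. Comparison with $D$ shows that $\angle v_2p_2p_1<\alpha$. So the great circle $p_1p_2$ enters the interior of $L_2$, contrary to Lemma \ref{sep}.

We may therefore assume that only $L_3$ has offset $72\dg$. Let $r$ be the point of $v_2v_3$ at distance $72\dg$ from $v_3$. The quadrilateral $R=v_1v_2rp_3$ has the shape of the rectangle, and $L_1,L_2,L_3$ are three of its blades. The part of the fourth blade outside $M$ is the triangle with corners $v_3,p_3,-r$, a copy of $D$. It contains the tiles $T$ and $P$ found along $v_3v_1$. Consider the gap of angle $\alpha$ between this $P$ and the side of $L_3$ that bounds the fourth blade. If bigons filled it, one of their sides would cross a side of $L_1$ at $-p_3$. So it is filled by $T$, which completes the copy of $D$. What remains is $-R$, and by Theorem \ref{convex} it is tiled as the rectangle. The tiling is exceptional.
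\end{proof}

\begin{lemma}\label{forbidden}
There is no row $Q'T'Q'$, no row $TPTPT$ and no row $TMT$.
\end{lemma}

\begin{proof}
\step{Case 1.} The row is $Q'T'Q'$. Let $z$ be the corner of $T'$ off the base, and let $zy$ and $zy'$ be the sides of the squares opposite their bases. They bound a gap of angle $\gamma$. This gap is not filled by $T'$, which would complete a Type III lune. So it holds bigons and possibly one smaller triangle. The third side of such a triangle is a well, so the triangle is a $T$ followed by a $P$. In all cases $zy$ and $zy'$ continue beyond $y$ and $y'$.

This creates gaps of angle $\gamma$ at $y$ and $y'$, on the same side of the great circle $yy'$. By Lemma \ref{sep}, one of them contains no bigon and is filled by $T'$. With the adjacent square and the middle triangle, it forms a Type II lune.

\step{Case 2.} The row is $T_1P_1T_2P_2T_3$. Let $z$ be the corner of $T_2$ off the base. The gap at $z$ is not filled by $T$, which would complete a Type IV lune. So bigons fill it and form a lune of angle $\alpha$. Let $\tau_i$ be the side of this lune that starts along $P_i$.

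We claim that another bigon has a side that starts at an interior point of $\tau_1$ and runs along $\tau_1$ through $-z$. This is so if bigons fill the gap between $P_1$ and $\tau_1$. Otherwise that gap is filled by a triangle $T_4$. The third side of $T_4$ is a well, since one adjacent side continues along $\tau_1$ and the other along $T_1$. So it is shared with a pentagon $P_4$. A triangle $T_5$ in the next gap along $\tau_1$ would give a row $T_2P_1T_4P_4T_5$, which forms a Type IV lune with $T_1$. So bigons fill that gap, and the claim holds.

The same is true of $\tau_2$. The two sides obtained in this way cross at $-z$, which is impossible.

\step{Case 3.} The row is $TMT$. Let $z$ be the corner of $M$ off the base, and let $q_0,q_1$ be the corners of the two triangles off the base. Neither side of $M$ at $z$ continues beyond $z$, since the other would then be a well.

If the gap of angle $\beta$ at $q_i$ contains a bigon, put $r_i=q_i$. Otherwise it is filled by $P$ or $Q$, and we let $r_i$ be the next corner of that tile on $q_iz$. In this case the gap of angle $\alpha$ at $r_i$ contains a bigon, because a $T$ there would either complete a Type V$^*$ lune or pass through $z$.

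The triangle $r_0zr_1$ has an obtuse angle at $z$ and legs of length at most $72\dg$, so its other two angles are acute. If $r_i=q_i$, its angle at $r_i$ is at most $\alpha$, since $q_0zq_1$ has the shape of $D$. So at each $r_i$, the angle of this triangle and the adjacent gap add to at most $180\dg$. The bigons at $r_0$ and $r_1$ therefore lie on the same side of the great circle $r_0r_1$, contrary to Lemma \ref{sep}.
\end{proof}

\section{Bigons with an exposed side}

\begin{definition}
A side $\sigma$ of a bigon is {\bf exposed} if no interior point of $\sigma$ lies on another bigon. The tiles along $\sigma$ then form a row. An end of $\sigma$ is {\bf flush} if the row ends there. Otherwise it is {\bf overhung} by the last tile of the row, and the {\bf overhang} is the length by which the row extends past it.
\end{definition}

\begin{definition}
At a point that lies on a bigon, a {\bf sector} is a maximal angle filled by proper tiles. It is {\bf reflex} if it exceeds $180\dg$.
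\end{definition}

Our aim is to show that an exposed side forces a standard lune, unless the tiling is exceptional. In Sections \ref{flushsec} and \ref{oversec} we therefore assume that the tiling has an exposed side, contains no standard lune, and is not exceptional. If the three blades of a tile $M$ are unions of bigons, then no side is exposed. So by Lemma \ref{magic},
\begin{equation}\label{noM}
\text{no side of a tile $M$ continues for more than $36\dg$ beyond a corner.}
\end{equation}

\subsection{Sides That Are Flush at Both Ends}\label{flushsec}

\begin{lemma}\label{list}
The row along an exposed side has one of the following forms, up to reversal.
\begin{enumerate}
\item[(R1)] It contains a row $ABA$ of three triangles with $\alpha<\angle A<90\dg$.
\item[(R2)] It is $M'T'Q'$.
\item[(R3)] It consists of at least five tiles, each of them $T$, $P$ or $Q$.
\end{enumerate}
If its length is exactly $180\dg$, it is $PTPTP$.
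\end{lemma}

\begin{proof}
Let $\theta\le90\dg$ be the smaller angle in the row, and let $A$ be the triangle of angle $\theta$. If $\theta=90\dg$, two consecutive tiles form a Type I lune. So $\theta<90\dg$, and by Lemma \ref{ineq}(1) the row has at least three tiles.

Suppose that $\theta=\alpha$. By \eqref{noM}, a row containing $M$ would be $TMT$, which Lemma \ref{forbidden} excludes. By Lemma \ref{rows}(2) there is no $QTQ$. So four consecutive tiles have length at most $108\dg+|Q|<180\dg$, and we have (R3).

Suppose that $\theta\ne\alpha$ and that the row contains $ABA$. Then $|B|\ge a$ by Lemma \ref{rows}(1), and equality would give a Type II lune. If $B$ is not a triangle, then $b_4\ge|B|>a$, so $\theta<\gamma$. Thus, if $B$ is not a triangle or if $\theta<\alpha$, Lemma \ref{rows}(2) shows that the row has no further tiles. Its length is then less than $180\dg$, by Lemma \ref{ineq}(2) or (3). So we have (R1).

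Otherwise $\theta\ne\alpha$ and the row is $XAY$. If neither $X$ nor $Y$ is a triangle, Lemma \ref{ineq}(2) shows that the row is $Q'T'Q'$, which is excluded. If one is a triangle, Lemma \ref{rows}(2) gives (R2).

Rows (R1) and (R2) are longer than $180\dg$, by Lemma \ref{ineq}(3) and the table. A row (R3) of length $180\dg$ is $TPTPT$ or $PTPTP$, and the first is excluded.
\end{proof}

\begin{proposition}\label{flush}
No exposed side is flush at both ends.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ is such a side, with ends $N$ and $S$. Its row is $P_1T_1P_2T_2P_3$. Label the corners as in Figure \ref{fig}. The points $o,z_1,y,w,w'$ lie on a great circle $\lambda$, at intervals of $36\dg$.

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=1.7]
\draw (0,0)--(5,0);
\draw (0,0)--(0,0.9)--(1,1.5)--(1.5,0.7)--(2,0);
\draw (3,0)--(3.5,0.7)--(4,0);
\draw (2.5,1.3)--(3.5,0.7)--(4,1.5);
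\draw (5,0.9)--(5,0);
\draw[very thick] (1,0)--(1.5,0.7)--(2.5,1.3)--(4,1.5)--(5,0.9);
\node at (0.65,0.7) {$P_1$};
\node at (1.5,0.23) {$T_1$};
\node at (2.5,0.55) {$P_2$};
\node at (3.5,0.23) {$T_2$};
\node at (4.4,0.7) {$P_3$};
\node at (3.35,1.13) {$T_4$};
\node[below] at (0,0) {$N$};
\node[below] at (1,0) {$o$};
\node[below] at (2.5,0) {$\sigma$};
\node[below] at (5,0) {$S$};
\node at (1.57,0.97) {$z_1$};
\node[right] at (3.52,0.68) {$z_2$};
\node[above] at (2.5,1.3) {$y$};
\node[above] at (4,1.5) {$w$};
\node[right] at (5,0.9) {$w'$};
\end{tikzpicture}
\caption{A schematic of the row $PTPTP$ and the triangle $T_4$. The heavy path lies on the great circle $\lambda$.}
\label{fig}
\end{figure}

\step{Claim 1.} After a reflection if necessary, the gap at $z_2$ is filled by a triangle $T_4$, and some bigon has a side that starts at a point $q\in\{z_1,y,w\}$ and runs along $\lambda$ through $w'$.

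\medskip

Lemma \ref{gap} applies to the gaps at $z_1$ and $z_2$. They are not both filled by bigons, since two sides would cross at $y$. If one is, we may take it to be the gap at $z_1$, and then $q=z_1$.

Otherwise they are filled by triangles $T_3$ and $T_4$, leaving a gap of angle $\beta$ at $y$. If this gap contains a bigon, then a bigon lies along one of its walls, and we take $q=y$. It is not filled by $M$, by \eqref{noM}. If it is filled by a pentagon $P_4$, there are gaps of angle $\alpha$ at $w$ and at its mirror image. Triangles in both would complete a Type V lune. So bigons fill one of them, and we take $q=w$.

It remains to exclude a square $Q$ at $y$. Let its corners be $y,x,u,\bar x$, with $x$ on $\lambda$. Then $x$ is interior to $ww'$, and $\bar x$ is its mirror image. The gaps of angle $\alpha$ at $x$ and $\bar x$ lie on the same side of the great circle $x\bar x$. By Lemma \ref{sep} and symmetry, we may assume that the gap at $x$ is filled by a triangle $T_5$. Let its other corners be $m\in\lambda$ and $r\in xu$. Then $|ru|=|w'm|=|Q|-36\dg<36\dg$.

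Since $\bar xu$ is not a well, $xu$ does not continue beyond $u$. So the tile along $ru$ in the gap at $r$ has side-length less than $36\dg$, and its angle is not $\beta$. The rest of that gap is filled by bigons, one of which has a side running along $rm$ and through $m$. Hence the tile $X$ along $w'm$ in the gap at $w'$ has $|X|\le|w'm|$. It is a triangle smaller than $T$, and bigons fill the rest of the gap at $w'$.

If $|X|<|w'm|$, the third side of $X$ is a well, contrary to Lemma \ref{well}(1). If $|X|=|w'm|$, there is a gap of angle $180\dg-\alpha-\angle X<60\dg$ at $m$, which only bigons can fill. The bigons at $m$ and $w'$ then lie on the same side of $\lambda$, contrary to Lemma \ref{sep}. This proves the claim.

\step{Claim 2.} The only axes of bigons are $\pm q$, $\pm w'$ and $\pm S$.

\medskip

By Claim 1 there is a gap of angle $\alpha$ at $w'$, between $\lambda$ and $w'S$. A triangle $T$ in it would give a row $T_1P_2T_4P_3T$ along $\lambda$, so it is filled by bigons. One of their sides passes through $S$. This creates a gap of angle $\alpha$ at $S$ that contains the bigon with side $\sigma$, so this gap too is filled by bigons. We have found two blades of the triangle $\Delta=ow'S$. By Lemma \ref{chain}, every axis meets $\Delta$.

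Proper tiles fill $\Delta$, and no interior point of $\sigma$ is an apex. Each of the other two sides of $\Delta$ lies on a great circle that already contains two of the three axes. The claim follows from Lemma \ref{sep}.

\medskip

Let $L$ be the union of a maximal sequence of consecutive bigons at $q$, starting with the one along $\lambda$. Let $\tau$ be the side of $L$ that is not on $\lambda$. In each of the three cases, the gap at $q$ is vertically opposite to the angle subtended at $q$ by a segment interior to $\sigma$. So the great circle of $\tau$ misses $\pm S$. It also misses $\pm w'$, and so $\tau$ is exposed.

The side $\tau$ is flush at $q$, where the neighboring tile has a corner. It is flush at $-q$, because a side of a bigon with apex $w'$ runs along $\lambda$ through $-q$. So its row is $PTPTP$. If $q=y$ this is impossible, since the first tile has angle less than $\beta$. If $q=z_1$ or $q=w$, the first tile is $P_1$ or $P_4$, and $T_1$ or $T_4$ extends the row backward. This produces a row $TPTPT$, contrary to Lemma \ref{forbidden}.
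\end{proof}

\subsection{Sides That Are Overhung at One End}\label{oversec}

\begin{proposition}\label{over}
The following two statements cannot both hold.
\begin{enumerate}
\item Every exposed side is overhung at exactly one end.
\item If there is a reflex sector at a point $v$, then some exposed side ends at $v$ and is overhung there.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume both. Suppose that two rows lie on opposite sides of a great circle, and that the first ends at a point $x$ interior to the base of a tile $X$ of the second. If no bigon contains $x$, the first row extends by another tile. If one does, there is a reflex sector at $x$, and $X$ is the only tile with a side through $x$. So (2) gives the following rule.

\medskip
\noindent $(*)$ \emph{Either the first row extends past $x$, or an exposed side starts at $x$, leads away from the first row, and is overhung at $x$ by $X$. In the second case the second row extends at least $180\dg$ past $x$.}

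\step{Case 1.} Some exposed side has a row (R1). Put $\theta=\angle A$, and let $z$ be the corner of $B$ off the base. At least one of the two sides of $B$ at $z$ is not covered by a side that passes through $z$. By $(*)$, it is covered exactly by a row starting with $A$. Since $a<b_3<108\dg<3a$, Lemma \ref{rows}(1) shows that this row has two tiles. Call the second one $C$.

The tiles $B$ and $C$ fill more than $180\dg$ at $z$, so no side passes through $z$. The same argument therefore applies to the other side of $B$. We get three corners of angle $180\dg-\theta$ at $z$, which leave an angle of $3\theta-180\dg>0$. By (2), no bigon contains $z$, so $3\theta-180\dg>60\dg$. Thus $\theta>80\dg$, the tile $C$ is a square, and $a+b_4=b_3$. This contradicts Lemma \ref{ineq}(4).

\step{Case 2.} Some exposed side has the row $M'T'Q'$. Consider the great circle along which $M'$ meets $T'$, and measure lengths on it from the base. On one side lies the row $M'$, of length about $104.48\dg$. On the other lies the row $T'Q'$, of length $120\dg$. By $(*)$, either the second row extends or the first extends to $M'T'$. In the latter case we apply $(*)$ again at $120\dg$. By Case 1, no row along an exposed side ends in $T'$, so the second row extends in this case too. It becomes $T'Q'T'$, a Type II lune.

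\step{Case 3.} Every exposed side has a row (R3). Since one end is flush, such a row has exactly five tiles. Since the other end is overhung, it contains a tile $Q$. Thus every overhang is at least $|Q|-36\dg>31\dg$. By Lemma \ref{rows}(2), the row contains $QTP$ or its reverse.

Consider any row $QTP$ in the tiling. Number the sides of $P$ cyclically as $e_0,\dots,e_4$, where $e_0$ is the base and $e_1$ is shared with $T$. The great circle along which $Q$ meets $T$ contains $e_2$. On one side of it is the row $Q$, and on the other is the row $TP$. Extend these two rows by $(*)$, always extending the shorter one. Put $\epsilon=72\dg-|Q|\approx4.46\dg$.

By Lemma \ref{rows}(2), the first row can only grow through $Q$, $QT$, $QTP$ and $QTPT$, whose lengths are $72\dg-\epsilon$, $108\dg-\epsilon$, $144\dg-\epsilon$ and $180\dg-\epsilon$. If it stops before the last of these, the second row extends past $180\dg$. Otherwise the second row cannot stop at $72\dg$, $108\dg$ or $144\dg$, because $(*)$ would then give an overhang of $\epsilon$. In both cases the second row begins $TPTX$, and it begins $TPTPT$ if $X=P$. By Lemma \ref{forbidden} and \eqref{noM}, $X=Q$.

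Read backward, this is a new row $QTP$ with the same pentagon. Its base is now $e_2$, and $e_3$ is shared with a triangle. Applying the argument once more, we find that $e_0$ is shared with a triangle. But for our original row, $e_0$ borders a bigon. This is a contradiction.
\end{proof}

\subsection{Tiling Lunes and Counting Sectors}

\begin{theorem}\label{lunes}
Every tiling of a lune of angle at most $180\dg$ by regular polygons is a fan. For a hemisphere, the axis may be any antipodal pair on the boundary.
\end{theorem}

\begin{proof}
Any bigon or standard lune inside the given lune $L$ has its apices on the boundary of $L$. If $L$ is not a hemisphere, they are the apices of $L$. Removing it leaves at most two smaller lunes with the same axis. By induction on the number of tiles, it is enough to find a standard lune in $L$ when all its tiles are proper.

Fill the complement of $L$ with two equal bigons. If $L$ is a hemisphere, place one of their apices at a corner of a tile of $L$. The resulting tiling is not exceptional, since it has only one axis. It has no reflex sectors. It has two exposed sides, each flush at one end at least. By Propositions \ref{flush} and \ref{over}, it contains a standard lune.
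\end{proof}

Now consider a tiling with no standard lune and no great circle in its skeleton. A sector at $v$ is bounded by sides of bigons. If both bounding sides start at $v$, the sector is reflex. Indeed, it is not $180\dg$, and a smaller sector would determine a lune tiled by proper tiles, contrary to Theorem \ref{lunes}. If one bounding side passes through $v$, then either the sector is the whole angle of $180\dg$ along that side, or it is smaller and the other bounding side starts at $v$. In the last case we call the sector a {\bf turn}.

\begin{proposition}\label{count}
Suppose that a tiling contains no standard lune, has no great circle in its skeleton, and is not exceptional. Then it has no exposed side and no reflex sector.
\end{proposition}

\begin{proof}
An {\bf entrance} is a pair $(\sigma,v)$, where $\sigma$ is a side of a bigon, $v$ is an end of $\sigma$, and a proper tile borders $\sigma$ near $v$. Each entrance bounds a sector at $v$. A reflex sector has two entrances and a turn has one.

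An exposed side has two entrances. If $(\sigma,v)$ is an entrance and $\sigma$ is not exposed, follow $\sigma$ from $v$ until it first meets another bigon at an interior point. There we find a turn. Every turn arises exactly once in this way, because by Lemma \ref{sep} the side passing through it has no other apex in its interior. Counting the entrances in two ways, we find that
\[
\#\{\text{exposed sides}\}=\#\{\text{reflex sectors}\}.
\]

Suppose that this number is positive. An overhung end of an exposed side bounds a sector of at least $180\dg$, which must be reflex. A reflex sector arises in this way at most once, since two overhanging tiles would fill $360\dg$. By Proposition \ref{flush}, every exposed side has an overhung end. So each has exactly one, and every reflex sector arises from one. This contradicts Proposition \ref{over}.
\end{proof}

\section{Tilings with no exposed side}

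\begin{proposition}\label{pin}
Suppose that a tiling has a bigon and a proper tile, contains no standard lune, has no great circle in its skeleton, and is not exceptional. Then it is a pinwheel tiling.
\end{proposition}

\begin{proof}
Let $\Omega$ be a component of the complement of the union of the bigons. By Proposition \ref{count}, all its boundary angles are at most $180\dg$. So a shortest path between two of its points, taken in its intrinsic completion, avoids the boundary and is a great arc of length at most $180\dg$. Hence $\Omega$ is convex.

All its corners are turns. So its closure $K$ is a convex polygon whose corners can be ordered as $v_1,\dots,v_n$ in such a way that a side $\sigma_i$ of a bigon starts at $v_i$ and passes through $v_{i+1}$. We call $v_{i-1}v_i$ the {\bf incoming side} at $v_i$. By Theorem \ref{convex}, $K$ is tiled as in one of (K1)--(K7).

Call $v_i$ {\bf plain} if the blade $W_i$ is a union of bigons. If all the corners of $K$ are plain, the rest of the sphere is $-K$, and we have a pinwheel tiling. So suppose that $v_i$ is not plain. Then there is a second turn at $v_i$, also bounded by $\sigma_{i-1}$. It is a corner of another such polygon $K'$, with incoming side from $-v_{i-1}$ to $v_i$. We say that these two corners are {\bf paired}. Their angles $\theta,\theta'$ and the lengths $d,d'$ of their incoming sides satisfy
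\begin{equation}\label{pair}
\theta+\theta'<180\dg,\qquad d+d'=180\dg.
\end{equation}
In particular, each of the two corners belongs to a single tile.

\step{Claim 1.} A polygon with a paired corner has at least two.

\medskip

The corner of $K'$ that follows $v_i$ is an apex in the interior of $W_i$. So it is not in $K\cup(-K)$, and Lemma \ref{chain} gives the claim.

\medskip

Call a side of one of our polygons {\bf long} if it is made of two or more sides of tiles. By the list, a polygon with a long side is tiled by $T$ and $P$, or by $T'$ and $Q'$.

\step{Claim 2.} If a polygon has a long side and a paired corner, it is a copy of $D$, its two acute corners are paired, and its obtuse corner is plain.

\medskip

Suppose that a paired corner of this polygon belongs to a tile $P$. Then $\theta'<\alpha$, so the tile at the partner corner is a triangle smaller than $T$. The incoming side of the partner is then not long, so $d'<36\dg$. But $d'$ is a positive multiple of $36\dg$, by \eqref{pair}.

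Suppose that it belongs to a tile $Q'$. Then $d'$ is $60\dg$ or $120\dg$, and the tile at the partner corner is a triangle smaller than $T'$. So the incoming side of the partner is long, and that triangle is $T$. This makes $d'$ a multiple of $36\dg$, again a contradiction.

So each paired corner is the tip of an ear, and there are at least two of them. The only polygon in the list with a long side and two ears is $D$. This proves the claim.

\medskip

If neither incoming side at a pair is long, then Lemma \ref{ineq}(1) gives $d+d'\le s_3(\theta)+s_3(\theta')<180\dg$. So some polygon $K$ is as in Claim 2. Let its corners be $u,v,v'$ in order, with $u$ obtuse, and call $v$ its first acute corner.

The incoming side at $v$ has length $72\dg$. So the partner of $v$ has an incoming side of length $108\dg$ and an angle less than $\beta$. A single tile of that angle is too short, so this side is long, and the partner is an acute corner of another copy $K'$ of $D$. Hence the bigons with apex $v$ have total angle $180\dg-2\alpha$.

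The same holds at the first acute corner of $K'$. That corner is the start of its side of length $108\dg$, which is $-u$. But $u$ is plain, so the bigons with axis $\pm u$ have total angle $\alpha$. Since $\alpha\ne60\dg$, this is a contradiction.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that some union of tiles is a lune. Then no tile with three or more sides has angle greater than $180\dg$. For the complement of such a tile is a convex polygon, and it would have to contain either the lune or the complementary lune.

If the skeleton contains a great circle, Theorem \ref{lunes} shows that both hemispheres are fans. If some bigon has angle greater than $180\dg$, the same theorem shows that the whole sphere is a fan. These are the degenerate pinwheel tilings. So we may assume that there is no great circle in the skeleton and that all bigons have angle less than $180\dg$.

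Replace standard lunes by single bigons, one at a time, until none is left. Start with those of Type V$^*$. The resulting tiling $\mathcal T_0$ has a bigon, by Theorem \ref{lunes}. If $\mathcal T_0$ is a pinwheel tiling, so is the original tiling.

Suppose that $\mathcal T_0$ has no proper tile. If two neighboring bigons had different axes, an apex would be interior to a side, and the bigons at that apex would form a hemisphere. So $\mathcal T_0$ is a fan. If $\mathcal T_0$ has a proper tile, then by Proposition \ref{pin} it is a pinwheel tiling or is exceptional.

Suppose that $\mathcal T_0$ is exceptional. Its bigons have angle at most $\alpha$, so only lunes of Type IV can have been replaced. But if any of its three lunes of angle $\alpha$ was of Type IV, then one side of its magic triangle was covered by a row $TPT$. That is a lune of Type V$^*$, and such a lune would have been replaced first. So nothing was replaced, and the original tiling is exceptional.

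Finally, consider an exceptional tiling. It has three pentagons, of which only one shares sides with three triangles $T$, and no side of its magic triangle is covered by a row $TPT$. So it contains no standard lune. In a pinwheel tiling with no standard lune, the proper tiles, if there are any, form two disjoint polygons. In an exceptional tiling their union is connected. So it is not a pinwheel tiling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
By Theorem \ref{main}, we may assume that no union of tiles is a lune. In particular there is no bigon. By \cite[Theorem 1.1]{AEHJ}, a non-edge-to-edge tiling by regular $n$-gons with $n\ge3$ is a kaleidoscope, 2-hemisphere, lunar, sporadic or composed tiling, or the magic triangle tiling.

The 2-hemisphere, lunar and sporadic tilings contain lunes by construction. The composed tilings are obtained by replacing magic patches with magic triangles. Either the patches lie inside hemispheres or Type V lunes, which remain unions of tiles, or they are at most three patches of the icosidodecahedral tiling. (Four patches give a kaleidoscope tiling.) It remains to find a lune in the icosidodecahedral case.

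Write one of the magic triangles as an intersection $H_1\cap H_2\cap H_3$ of hemispheres. The centers of the $H_i$ span a face $F$ of the icosahedral tiling whose vertices are the centers of the pentagons. Let $F'$ be the face belonging to another of the magic triangles. The two triangles are separated by a great circle, and one of its poles lies in $F\cap(-F')$. So $F$ and $-F'$ share a vertex, and the second triangle lies in $-H_i$ for some $i$. As there are at most two other magic triangles, we may number the hemispheres so that each of them lies in $-H_1$ or $-H_2$. Then the lune $H_1\cap H_2$ is a union of tiles.
\end{proof}

\appendix
\section{Tiling Convex Polygons}

\begin{theorem}\label{convex}
Every tiling of a convex polygon by regular polygons is one of {\rm (K1)--(K7)}. In particular, it is edge-to-edge.
\end{theorem}

\begin{proof}
Let $K$ be the polygon. It contains no arc of length $180\dg$, and all its tiles are proper. Adding $-K$ and the blades gives a tiling of the sphere, so Lemma \ref{rows} is available. Replace every magic triangle by a magic patch. The only tiling in the list that contains a magic patch is (K7), so it is enough to treat tilings with no tile $M$.

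At most two tiles meet at a point of $\partial K$. When two do, each has a corner there and a side on $\partial K$, their angles add to at most $180\dg$, and one of them is a triangle. A row that ends at a point interior to a side on the opposite bank of its great circle always extends, since $K$ contains no bigon.

\step{Claim 1.} Let $X$ be one of two tiles at a point $v\in\partial K$, and put $\theta=\angle X$. Suppose that its side $vx$ between the two tiles continues beyond $x$ inside $K$.
\begin{enumerate}
\item[(a)] If $X$ is a triangle and $\theta\le\beta$, then $X$ is $T$ or $T'$, and its third side is shared with $P$ or $Q'$ respectively.
\item[(b)] If $X$ is not a triangle, then $|X|$ is the length of a row that begins with a triangle of angle $180\dg-\theta$. If $X$ is a square and $\theta\le\beta$, then $X=Q'$.
\end{enumerate}

\medskip

In (a), the third side runs from $x$ to $\partial K$. It is covered exactly by a row whose first angle is $180\dg-\theta$ and whose last angle is no larger. If $\theta\le90\dg$, the row has no room for a second tile. This gives the stated pairs, since $K$ contains no Type I lune. If $90\dg<\theta<\beta$, the row begins and ends with acute triangles that are larger than $T$ and smaller than $X$. By Lemma \ref{rows}(1), its length exceeds $108\dg>|X|$, which is impossible.

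In (b), the next side of $X$ is covered by a row that begins at $x$ with a triangle of angle $180\dg-\theta$. If the row passes through the next corner, we repeat the argument there. It cannot pass through a corner on $\partial K$, so at some stage it has length exactly $|X|$. If $X$ is a square and $\theta\le\beta$, then $|X|<72\dg$ and the triangle has side at least $36\dg$. So the row is one triangle, or a triangle and a pentagon. Lemma \ref{ineq}(5) excludes the second case, and the first gives $X=Q'$.

\step{Claim 2.} Two tiles that meet at a point of $\partial K$ have the same side-length.

\medskip

Suppose that $A$ and $B$ meet at $v\in\partial K$ and that $|A|<|B|$. Claim 1 applies to $A$. If $A$ is not a triangle, then $B$ is a triangle with $\angle B\le180\dg-\angle A$, and (b) gives $|A|\ge|B|$. So $A$ is a triangle, and it is acute. By (a), the tiles on its side of the ray between $A$ and $B$ form a row beginning $T'Q'$ or $TP$.

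If $A=T'$, then $\angle B\le\delta$. So $B$ is a triangle with $60\dg<|B|<120\dg$, and (a) applied to $B$ gives a contradiction. Hence $A=T$, and $B$ is a triangle or square with $\angle B\le\beta$ and $|B|<108\dg$. Let $x$ be the other end of its side on the ray.

Suppose that the row beginning $TP$ passes through $x$. By Claim 1, the opposite row begins $T'Q'$ or $Q'T'$, and so reaches $120\dg$. The first row then has at least four tiles and reaches $144\dg$. So the opposite row has a third tile. Its side is shorter than $60\dg$, so it is $P'$. This ends before $144\dg$ and is followed by $T'$, giving a row longer than $180\dg$.

So the row beginning $TP$ ends at $x$, and $|B|=72\dg$. Thus $B$ is a triangle with angle about $76.35\dg$. The tiles $P$ and $B$ both have a corner at $x$, and their angles add to more than $180\dg$. So $x$ is interior to $K$, and the third side of $B$ meets another tile at a point of $\partial K$. If that tile has a different side-length, what we have just proved places a second $P$ at $x$. If not, it is a copy of $B$ with a corner at $x$, and we repeat the argument. So the corners around $x$ begin $P,B,P$ or $P,B,B,P$ or $P,B,B,B$. The second sequence exceeds $360\dg$. The other two leave angles of about $50.5\dg$ and $14.4\dg$, too small for a tile. This proves the claim.

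\medskip

So all tiles that meet $\partial K$, the {\bf boundary tiles}, have the same side-length $\ell$. Let $\theta_n$ be the angle of the $n$-gon with this side-length. Assume that there is more than one tile. Call the side shared by two consecutive boundary tiles a {\bf spoke}.

Suppose that a spoke has both ends on $\partial K$. One of its two tiles is then an ear. Removing it leaves a convex polygon, which is in the list by induction. Each end of the spoke belongs to only one tile of this smaller polygon. In the list, boundary sides with this property occur only on single tiles, on the squares and pentagons of (K2), and on the pentagons of (K3). Adding an ear to such a side, subject to convexity, gives another member of (K2) or (K3), or a lune. So from now on we assume that every spoke has an interior end.

Each boundary tile is a triangle, square or pentagon with two spokes. Call it {\bf narrow} if its spokes have the same interior end, and {\bf wide} otherwise. Triangles are narrow. The interior ends of the spokes of a wide tile are joined by one {\bf inner side}, or by two if it is a pentagon with only one side on $\partial K$.

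\step{Case 1.} All boundary tiles are narrow. Then they surround one vertex. Consecutive angles add to at most $180\dg$, so there are four or five tiles. With four, all consecutive angles are supplementary, and we get a hemisphere, a Type III lune or the rectangle. With five, at most one is not a triangle. So $K$ is in (K3).

\step{Case 2.} Some boundary tile is wide. Let $X$ and $Y$ be consecutive wide tiles. They share a corner $z$ with the narrow tiles between them. The first and last of these are triangles, so there are just one or two of them.

If there are two, the angle left at $z$ is less than $60\dg$, so it is zero. Then $\theta_3+\angle X=\theta_3+\angle Y=180\dg$, and $X$ and $Y$ share a side. We then call $z$ {\bf closed}.

If there is one, the angle $g=360\dg-\theta_3-\angle X-\angle Y$ left at $z$ satisfies $\theta_3\le g<120\dg$ and $180\dg-g>\theta_3$. It is filled by a single tile $G$, and we show that $|G|=\ell$. Suppose first that $X$, say, has a single inner side. Boundary tiles fill more than $180\dg$ at both its ends, so it is covered exactly by a row beginning with $G$. Any triangle in this row has side at least $\ell$, so the row consists of $G$ alone. Otherwise $X$ and $Y$ are pentagons, so $g<84\dg$ and $G$ is a triangle with $|G|\ge\ell$. If $|G|>\ell$, it passes through the corner between the two inner sides of $X$. It leaves a gap there of angle $180\dg-\theta_5\ge\theta_3$. The triangle in this gap must fit along the second inner side, so $\theta_3+\theta_5=180\dg$. But then $g=\theta_3$, a contradiction.

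If $G$ is a triangle, then $\theta_3+\angle X=\theta_3+\angle Y=180\dg$. If not, at most one of $X,Y,G$ is a pentagon. So one of the following holds:
\begin{gather*}
\theta_3+3\theta_4=360\dg,\qquad \theta_3+2\theta_4+\theta_5=360\dg,\\
\theta_3+\theta_4=180\dg,\qquad \theta_3+\theta_5=180\dg.
\end{gather*}
These give $\ell\approx41.88\dg$, $\ell\approx25.88\dg$, $\ell=60\dg$ and $\ell=36\dg$ respectively. So the same equation applies at every such vertex $z$. Note also that the two ends of a single inner side have the same tile $G$, unless both are closed.

\step{Case 2a.} $\theta_3+3\theta_4=360\dg$. All wide tiles are squares, and they surround one square $G$. This is the first cupola.

\step{Case 2b.} $\theta_3+2\theta_4+\theta_5=360\dg$. If some $G$ is a pentagon, the wide tiles next to it are squares. Going around, we get the second cupola. Otherwise every $G$ is a square, and the wide tiles are alternately squares and pentagons.

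If some wide pentagon has a single inner side, then it and the two neighboring wide squares lie along three sides of one $G$. A pentagon lies along the fourth side, and we get the patch with 9 tiles. Otherwise each wide square has its own $G$. The far sides of these squares enclose a region whose corners have angle $360\dg-2\theta_4-\theta_5=\theta_3$. This region is one triangle, and we get the patch with 16 tiles.

\step{Case 2c.} $\ell=60\dg$. A wide square and the triangles next to it form a row $T'Q'T'$, which is too long for $K$.

\step{Case 2d.} $\ell=36\dg$. The wide tiles are pentagons $P$, and each $G$ is a $T$. Suppose that a wide tile $X$ has two inner sides $zy$ and $yz'$. If neither $z$ nor $z'$ is closed, there is a row $PTPTP$ along $\partial K$, which is too long. If both are closed, three pentagons meet at $y$ and leave an angle too small for a tile.

So we may assume that $z$ is closed and that there is a triangle $G=z'yo$. At $y$, the two pentagons and $G$ leave an angle $\alpha$, so $yo$ is shared with another triangle. The other wide pentagon at $z'$ has two sides on $\partial K$, since otherwise there is a row $TPTPT$ along $\partial K$. So $z'o$ is its only inner side, and $G$ is also the tile at $o$. This places a wide pentagon along $oy$, a contradiction.

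Hence every wide tile has a single inner side. If one vertex is closed, two wide tiles share their inner side, and we get the rhombus. Otherwise the wide tiles surround one triangle $G$, and we get the magic patch.
\end{proof}

\end{document}
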